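\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}[3]{\medskip\noindent{\sc #1}\\{\bf Given:} #2\\{\bf Question:} #3\medskip}
\newcommand{\FI}{{\sc Flow Interdiction}}
\newcommand{\CC}{{\sc Colored Cut}}
\newcommand{\CCC}{{\sc Colored Cut-Con}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FPT}{\mbox{\sf FPT}}
\newcommand{\NP}{\mbox{\sf NP}}
\newcommand{\W}{\mbox{\sf W}}

\title{How to interdict a flow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
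Which $k$ links of a network should be removed so that as little flow as possible can still be sent from a source to a sink? This is the network flow interdiction problem, which has been studied since the 1960s. It is strongly \NP-hard, and \W[1]-hard parameterized by $k$. The best known polynomial-time approximation ratio in terms of $k$ is $k+1$, and, to our knowledge, no ratio independent of $k$ was known even in fixed-parameter tractable (\FPT) time.

We settle the parameterized approximability of the problem. We give a randomized $(1+\eps)$-approximation algorithm for arbitrary directed networks that never exceeds the budget and runs in time $(1+1/\eps)^k m^{O(1)}$, where $m$ is the number of arcs. Under the randomized Exponential Time Hypothesis, the exponent $k$ is optimal up to a constant factor. The same algorithm achieves ratio $1+O(k/\log m)$ in polynomial time. We also give a deterministic \FPT{} approximation scheme.

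Our approach resembles the one that Eiben and Kanj developed for navigating through obstacles: we show that all solutions are ``represented'' by a set of path systems whose cardinality does not depend on the size of the graph. The results extend to cuts that may use at most $k$ connected colors, and to shortest paths across a polygon that may meet at most $k$ connected obstacles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An adversary may destroy a limited number of links in a capacitated network, and wants the remaining maximum flow to be as small as possible. By the max-flow min-cut theorem, the adversary is looking for the lightest cut when a few of its arcs are free of charge. We allow the arcs to have different removal costs:

\problem{Flow Interdiction}{A digraph $G=(V,E)$; two vertices $s,t$; capacities $w:E\to\mathbb{Q}_{\ge0}$; removal costs $r:E\to\mathbb{Z}_{\ge1}$; and a budget $k\in\mathbb{Z}_{\ge 1}$}{Which set $F\subseteq E$ with $r(F)\le k$ minimizes the value of a maximum $s$-$t$ flow in $G-F$?}

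We write $\OPT$ for the minimum value, and $m=|E|$. We also study a colored version of the problem:

\problem{Colored Cut}{An undirected graph $G$ with nonnegative edge weights; a set of colors $C$; $\chi:E(G)\to 2^C$; two vertices $s,t$; and $k\in\mathbb{Z}_{\ge1}$}{What is the minimum weight of an $s$-$t$ cut whose edges carry at most $k$ colors in total?}

In \CCC{}, the edges carrying any one color are required to form a connected subgraph. In a plane graph, this problem is dual to finding a shortest path that crosses at most $k$ connected obstacles, with both endpoints on the outer face. This duality is what led us from obstacles to flows.

\subsection{Related Work}

\FI{} goes back to Wollmer~\cite{wollmer}. Wood~\cite{wood} proved that it is strongly \NP-hard, even with unit removal costs, and it is \W[1]-hard parameterized by $k$~\cite{guo}. Planar networks are much better understood, and admit a fully polynomial-time approximation scheme~\cite{phillips} (see also~\cite{zenklusen}).

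The approximability of the problem on general networks is a long-standing question. Burch et al.~\cite{burch} gave an algorithm that, for any $\gamma>0$, returns either a $(1+1/\gamma)$-approximate solution, or a set that may exceed the budget by a factor of $1+\gamma$. Among algorithms that respect the budget, the best known ratios are $2(|V|-1)$, due to Chestnut and Zenklusen~\cite{cz}, and $k+1$ for unit costs; see Boeckmann and Thielen~\cite{bt}. The problem is essentially as hard to approximate as {\sc Densest Subgraph} with a prescribed number of vertices~\cite{cz,gss}. With unit costs it is the single-pair case of the {\sc Route Cut} problem~\cite{cmvz,gss}, which asks for a lightest edge set whose removal leaves at most $k$ edge-disjoint $s$-$t$ paths.

Several parameterized algorithms handle cuts with more than one criterion. The closest to our work is the algorithm of Kratsch et al.~\cite{klmpw} for multi-budgeted directed cuts, which branches on the paths of a maximum flow and measures progress by the growth of the flow. Flow-augmentation~\cite{kkpw} finds a minimum-weight cut among those with at most $k$ arcs. Both require a bound on the \emph{total} number of arcs in the cut. In \FI{}, the arcs that are not removed can be arbitrarily many, and each can be arbitrarily light.

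Eiben and Kanj~\cite{ek} studied paths that use at most $k$ colors in a planar graph in which each color is connected. They proved that, although too many color sets occur on such paths to be enumerated, a family of paths of cardinality bounded in $k$ represents all of them with respect to a given vertex. This gave an \FPT{} algorithm parameterized by $k$ and the treewidth; the dependence on the treewidth was later removed~\cite{el,klssx}. They also showed that adding a bound on the length of the path makes their problem \W[1]-hard parameterized by $k$. For pairwise disjoint convex obstacles, a shortest path with $k$ violations can be found in polynomial time~\cite{hks}.

\subsection{Our Results and Techniques}

We first record, using standard reductions, what cannot be expected:

\begin{itemize}
\item[(i)] Under the Exponential Time Hypothesis (ETH), \FI{} has no $(1+\eps)$-approximation running in time $f(k)\,(m/\eps)^{o(k)}$ (Theorem~\ref{thm:hard}).
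\item[(ii)] Without color connectivity, it is \W[2]-hard to find even a feasible solution to \CC{} (Observation~\ref{obs:hard}).
\end{itemize}

Our main result matches (i) up to the constant in the exponent:

\begin{itemize}
\item[(iii)] \FI{} has a randomized $(1+\eps)$-approximation running in time $(1+1/\eps)^k m^{O(1)}$, for every $\eps>0$ (Theorem~\ref{thm:main}).
\end{itemize}

Since $\eps$ may be large, (iii) also improves on the known polynomial-time ratio:

\begin{itemize}
\item[(iv)] For every constant $c>0$, \FI{} has a randomized polynomial-time approximation with ratio $1+k/(c\ln m)$. If $k=O(\log m)$, it has a randomized polynomial-time approximation scheme (Corollary~\ref{cor:poly}).
\end{itemize}

The plan of the proof resembles that of~\cite{ek}: represent all solutions by a small set of paths, and bound that set by an induction on $k$ that branches on a bounded family of disjoint paths. (Representative families of paths originate with Monien~\cite{monien}.) The bound in~\cite{ek} is topological and has no counterpart in an arbitrary network; ours rests on a flow argument.

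Our representatives are unions of paths that avoid the arcs that the solution \emph{pays for}. In such a union, the budget alone must suffice to separate $s$ from $t$, so its connectivity is at most $k$. In Section~\ref{sec:structural} we prove a dichotomy. Either the minimum cuts of the current union already include a good solution, or there is a fractional packing of augmenting paths whose value is too large for the paid arcs to block. In the latter case, a random path from the packing raises the connectivity, and this can happen only $k$ times.

In Section~\ref{sec:extension} we remove the randomness, at the price of a worse running time, and we use the color-connectivity argument of~\cite{ek} to pass from arcs to colors:

\begin{itemize}
\item[(v)] For $\eps\le1$, \FI{} has a deterministic $(1+\eps)$-approximation running in time $2^{O(k^3\eps^{-2}\log(2/\eps))}m^{O(1)}$ (Theorem~\ref{thm:det}).
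\item[(vi)] Both schemes extend to \CCC{} (Theorem~\ref{thm:colored}), and to shortest paths between two boundary points of a simple polygon that meet at most $k$ connected obstacles, which may overlap and need not be convex (Corollary~\ref{cor:geo}).
\end{itemize}

We leave open the best ratio achievable in polynomial time when $k$ is large, and the extension of (vi) to endpoints in the interior of the polygon.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Cuts and flows.} Parallel arcs are allowed, and we assume that $m\ge2$. A \emph{cut} is a set $A\subseteq V$ with $s\in A$ and $t\notin A$, and $\partial(A)$ is the set of arcs leaving $A$. For a function $g$ on the arcs and $X\subseteq E$, let $g(X)=\sum_{e\in X}g(e)$. We use the following standard facts. A maximum flow can be computed in polynomial time, and can be taken to be integral if the capacities are. After its cycles are discarded, it is a sum of flows along simple $s$-$t$ paths, with at most as many paths as there are arcs.

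\paragraph{Solutions.} For $F\subseteq E$, let $\val(F)$ be the value of a maximum flow in $G-F$. The set $F$ is \emph{feasible} if $r(F)\le k$. An arc of removal cost $k+1$ is called \emph{unremovable}. A \emph{solution} is a pair $(A,F)$, where $A$ is a cut and $F\subseteq\partial(A)$ is feasible. Its \emph{remainder} is $Z=\partial(A)\setminus F$. The max-flow min-cut theorem gives:

\begin{observation}
\label{obs:remainder}
$\OPT$ is the minimum of $w(Z)$ over the remainders $Z$ of all solutions.
\end{observation}

\paragraph{Randomness and running time.} The notation $m^{O(1)}$ stands for a polynomial in the input length. We assume that we can sample from an explicitly given rational distribution; with fair coins, rejection sampling does this in expected polynomial time.

\section{Hardness Results}
\label{sec:hardness}

The two statements in this section only delimit our algorithmic results, and we claim no novelty for the reductions. The first is a variant of Wood's reduction~\cite{wood}, and is close to the planar dual of the one in~\cite[Theorem~6.1]{ek}.

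\begin{theorem}
\label{thm:hard}
\FI{} with unit removal costs is \W{\rm[1]}-hard parameterized by $k$. Under ETH, it has no $(1+\eps)$-approximation running in time $f(k)\,(m/\eps)^{o(k)}$, for any computable $f$. Under randomized ETH, the same holds for randomized algorithms.
\end{theorem}

\begin{proof}
Let $(H,k)$ be an instance of {\sc Clique} with $k\ge2$ and $q\ge\binom k2$ edges. Create a node $x_v$ for each vertex $v$ of $H$, and a node $y_e$ for each edge $e$. Add an arc of capacity $q$ from $s$ to each $x_v$. Add a link from $x_v$ to $y_e$ whenever $v\in e$, and a link from each $y_e$ to $t$. Each link consists of $2k$ parallel arcs of capacity $1/(2k)$.

If we remove the arcs $sx_v$ for $v\in X$, the maximum flow equals the number of edges of $H$ that are not contained in $X$. Removing up to $k$ arcs from the links lowers this by at most $1/2$. Hence $\OPT\le q-\binom k2$ if $H$ has a $k$-clique, and $\OPT\ge q-\binom k2+\frac12$ otherwise. A $(1+\frac1{3q})$-approximation distinguishes the two cases. The theorem follows because {\sc Clique} is \W[1]-hard and, under ETH, has no $f(k)\,|V(H)|^{o(k)}$-time algorithm~\cite{chkx}.
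\end{proof}

\begin{observation}
\label{obs:hard}
Deciding whether an instance of \CC{} has a cut with at most $k$ colors is \W{\rm[2]}-hard parameterized by $k$.
\end{observation}

\begin{proof}
Given an instance of {\sc Hitting Set}, create internally disjoint $s$-$t$ paths, one for each set. Give the path of a set one edge for each of its elements, colored with that element. There is a cut with at most $k$ colors if and only if there is a hitting set of size at most $k$.
\end{proof}

\section{Structural Results}
\label{sec:structural}

There are $m^{\Theta(k)}$ feasible sets in general, and by Theorem~\ref{thm:hard} we cannot hope to identify the best one in \FPT{} time. The goal of this section is to construct a small family of arc sets such that any given solution is likely to be represented by a member of the family. From a representative, we can read off a feasible set that is almost as good as the solution.

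An arc set $R$ should be thought of as a guess that no arc of $R$ lies in the remainder. Under this guess, a cut is charged removal costs on $R$ and capacities outside $R$. We minimize these two quantities in this order.

\begin{definition}
\label{def:rank}
The \emph{rank} of $R\subseteq E$ is
\[
\rho(R)=\min\{\,r(\partial(A)\cap R)\mid A\text{ is a cut}\,\}.
\]
A cut attaining this minimum is \emph{tight} for $R$. Let $\omega(R)$ be the minimum of $w(\partial(A)\setminus R)$ over the cuts $A$ that are tight for $R$. Fix a tight cut $A$ attaining $\omega(R)$, and let $F_R=\partial(A)\cap R$.
\end{definition}

\begin{observation}
\label{obs:rank}
For every $R\subseteq E$, we have $r(F_R)=\rho(R)$ and $\val(F_R)\le\omega(R)$. If $R$ is disjoint from the remainder of a solution $(A,F)$, then $\rho(R)\le r(F)\le k$.
\end{observation}

\begin{proof}
The cut that defines $F_R$ has capacity $\omega(R)$ in $G-F_R$. If $R$ is disjoint from $\partial(A)\setminus F$, then $\partial(A)\cap R\subseteq F$.
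\end{proof}

\begin{definition}
\label{def:represent}
Let $\eps>0$. A set $R\subseteq E$ \emph{$\eps$-represents} a solution with remainder $Z$ if $R\cap Z=\emptyset$ and $\omega(R)\le(1+\eps)\,w(Z)$.
\end{definition}

By Observation~\ref{obs:rank}, if $R$ $\eps$-represents $(A,F)$, then $F_R$ costs no more than $F$, and $\val(F_R)\le(1+\eps)\,w(Z)$. The next lemma shows that a large value of $\omega(R)$ is certified by many ways of increasing the rank that share few arcs.

\begin{lemma}
\label{lem:augment}
Given $R\subseteq E$, we can compute $\rho(R)$, $\omega(R)$ and $F_R$ in polynomial time. In the same time, we can compute sets $R_1,\ldots,R_p\supseteq R$ and weights $x_1,\ldots,x_p>0$, with $p\le 2m$, such that:
\begin{itemize}
\item[(a)] $x_1+\cdots+x_p=\omega(R)$;
\item[(b)] $\rho(R_i)\ge\rho(R)+1$ for every $i$; and
\item[(c)] $\sum_{i:\,e\in R_i}x_i\le w(e)$ for every arc $e\notin R$.
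\end{itemize}
If $w$ is integral, then so are the weights $x_i$.
\end{lemma}

\begin{proof}
Compute an integral maximum flow $\varphi$ in the network $(V,R)$, using the removal costs $r$ as capacities. Its value is $\rho(R)$. Build an auxiliary network $N$ on $V$ with two kinds of arcs:
\begin{itemize}
\item every arc $e\in E\setminus R$, with capacity $w(e)$; and
\item every residual arc of $\varphi$, with infinite capacity. That is, for $e\in R$ we include $e$ if $\varphi(e)<r(e)$, and we include the reverse of $e$ if $\varphi(e)>0$.
\end{itemize}
A cut $A$ is tight for $R$ if and only if no residual arc of $\varphi$ leaves $A$. Thus the cuts of finite capacity in $N$ are exactly the tight cuts, and such a cut $A$ has capacity $w(\partial(A)\setminus R)$. A minimum cut of $N$ therefore gives $\omega(R)$ and $F_R$.

Decompose a maximum flow of $N$ into simple paths $P_1,\ldots,P_p$ carrying amounts $x_1,\ldots,x_p>0$. These amounts can be taken to be integral if $w$ is. Let $R_i$ consist of $R$ together with the arcs of the first kind on $P_i$. Property (a) is the max-flow min-cut theorem in $N$, and (c) is the capacity constraint of $e$.

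To prove (b), extend $\varphi$ by zero to a flow in $(V,R_i)$ with capacities $r$. Every arc of $P_i$ is a residual arc of this flow. Since $r$ and $\varphi$ are integral and $r\ge1$, each of these arcs has residual capacity at least $1$. Augmenting along $P_i$ gives a flow of value $\rho(R)+1$.
\end{proof}

We call $R_1,\ldots,R_p$ the \emph{extensions} of $R$.

\begin{lemma}
\label{lem:survive}
Let $Z$ be the remainder of a solution, and let $R\cap Z=\emptyset$. The extensions of $R$ that meet $Z$ have total weight at most $w(Z)$. Moreover, if $\omega(R)>w(Z)$, then $\rho(R)<k$.
\end{lemma}

\begin{proof}
No arc of $Z$ is in $R$, so the first statement follows by summing Lemma~\ref{lem:augment}(c) over $e\in Z$. If $\omega(R)>w(Z)$, then by (a) some extension $R_i$ is disjoint from $Z$. By (b) and Observation~\ref{obs:rank}, we have $\rho(R)+1\le\rho(R_i)\le k$.
\end{proof}

\begin{definition}
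A \emph{run} from $R$ is the following random sequence of arc sets. Its first set is $R$. If $\rho(R)\ge k$ or $\omega(R)=0$, the run ends. Otherwise, we pick the extension $R_i$ with probability $x_i/\omega(R)$, and continue with a run from $R_i$.
\end{definition}

Each step increases the rank, and hence adds an arc. So a run has at most $\min\{k,m\}+1$ sets, and can be sampled in polynomial time. We can now prove the main structural result.

\begin{theorem}
\label{thm:represent}
Let $\eps>0$, and let $\mathcal R$ be the family of all sets that occur in $\lceil(1+1/\eps)^k\rceil$ independent runs from $\emptyset$. Then $|\mathcal R|\le(k+1)\lceil(1+1/\eps)^k\rceil$, and every fixed solution is $\eps$-represented by a member of $\mathcal R$ with probability at least $1-1/e$.
\end{theorem}

\begin{proof}
Fix a solution with remainder $Z$, and let $q=\eps/(1+\eps)$. We claim that, for every $R$ disjoint from $Z$, a run from $R$ contains a set that $\eps$-represents the solution with probability at least $q^{\,k-\rho(R)}$. The proof is by induction on $k-\rho(R)$, which is nonnegative by Observation~\ref{obs:rank}.

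If $\omega(R)\le(1+\eps)\,w(Z)$, then $R$ itself represents the solution, and the probability is $1$. Otherwise $\omega(R)>w(Z)$, so $\rho(R)<k$ by Lemma~\ref{lem:survive}; in particular, this case does not arise in the base of the induction. The run therefore continues. By Lemma~\ref{lem:survive}, the chosen extension is disjoint from $Z$ with probability at least
\[
1-\frac{w(Z)}{\omega(R)}\ \ge\ 1-\frac1{1+\eps}\ =\ q.
\]
Every such extension has rank at least $\rho(R)+1$. By the inductive hypothesis, the rest of the run succeeds with probability at least $q^{\,k-\rho(R)-1}$. This proves the claim.

Since $\rho(\emptyset)=0$, each run from $\emptyset$ succeeds with probability at least $q^k=(1+1/\eps)^{-k}$. All the runs fail with probability at most $(1-q^k)^{1/q^k}\le1/e$.
\end{proof}

For integral capacities, the same induction gives a single family that represents all light solutions at once, with no error.

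\begin{corollary}
\label{cor:integral}
Suppose that $w$ is integral, and let $L\in\mathbb N$. In deterministic time $(L+1)^km^{O(1)}$, we can compute a family of at most $(k+1)(L+1)^k$ arc sets with the following property. For every remainder $Z$ with $w(Z)\le L$, some member $R$ satisfies $R\cap Z=\emptyset$ and $\omega(R)\le L$.
\end{corollary}

\begin{proof}
Grow a search tree rooted at $\emptyset$. If a node $R$ has $\rho(R)<k$ and $\omega(R)\ge L+1$, list its extensions, with $R_i$ repeated $x_i$ times, and make the first $L+1$ entries its children. The tree has depth at most $\min\{k,m\}$, and the family consists of its nodes.

Suppose that a node $R$ is disjoint from $Z$ and has $\omega(R)>L$. By Lemma~\ref{lem:survive}, it has $L+1$ children, and at most $L$ of them meet $Z$. Starting at the root, we can therefore descend through nodes disjoint from $Z$ until we reach one with $\omega(R)\le L$.
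\end{proof}

\section{The Algorithm}
\label{sec:algo}

The algorithm samples the family $\mathcal R$ of Theorem~\ref{thm:represent}. Among the sets $R\in\mathcal R$ with $\rho(R)\le k$, it picks one that minimizes $\omega(R)$, and outputs $F_R$.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given an instance of \FI{} and $\eps>0$, runs in time $(1+1/\eps)^km^{O(1)}$ and outputs a feasible set $F$. With probability at least $1-1/e$, it satisfies $\val(F)\le(1+\eps)\,\OPT$.
\end{theorem}

\begin{proof}
The family contains $\emptyset$, which has rank $0$, so there is an output. It is feasible by Observation~\ref{obs:rank}. The running time follows from Lemma~\ref{lem:augment} and the bound on the length of a run.

By Observation~\ref{obs:remainder}, some solution has a remainder of weight $\OPT$. With probability at least $1-1/e$, a set $R\in\mathcal R$ $\eps$-represents this solution. Then $\rho(R)\le k$ and $\omega(R)\le(1+\eps)\OPT$. Hence the set $R'$ picked by the algorithm satisfies $\val(F_{R'})\le\omega(R')\le(1+\eps)\OPT$.
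\end{proof}

The error probability can be reduced by repetition, because $\val$ is computable in polynomial time.

\begin{corollary}
\label{cor:poly}
For every constant $c>0$, \FI{} has a randomized polynomial-time approximation with ratio $1+k/(c\ln m)$. On instances with $k=O(\log m)$, it has a randomized polynomial-time approximation scheme.
\end{corollary}

\begin{proof}
We have $(1+1/\eps)^k\le e^{k/\eps}$. This equals $m^c$ for $\eps=k/(c\ln m)$, and it is polynomial in $m$ when $\eps$ is fixed and $k=O(\log m)$.
\end{proof}

\begin{corollary}
\label{cor:exact}
For integral capacities, whether $\OPT\le L$ can be decided in deterministic time $(L+1)^km^{O(1)}$.
\end{corollary}

\begin{proof}
By Observations~\ref{obs:remainder} and~\ref{obs:rank}, $\OPT\le L$ if and only if the family of Corollary~\ref{cor:integral} has a member $R$ with $\rho(R)\le k$ and $\omega(R)\le L$.
\end{proof}

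\section{Extensions and Applications}
\label{sec:extension}

We first give a deterministic scheme for arbitrary capacities. The difficulty is that a remainder made of many light arcs can meet any bounded number of paths that we choose. We therefore branch on chains of arcs instead of paths. The resulting algorithm can be seen as a fractional version of the branching of Kratsch et al.~\cite{klmpw}, applied to truncated capacities like those in the Lagrangian relaxation of Burch et al.~\cite{burch}.

\subsection{Extended Structural Results}

Let $0<\eps\le1$, and let $L>0$ be an estimate of $\OPT$. Set
\[
\lambda=\frac{\eps L}{2k},\qquad M=\Big\lfloor\frac{16k}{\eps}\Big\rfloor+1,\qquad \eta=\frac{\lambda}{4M},\qquad D_0=\{e\in E\mid w(e)>\lambda r(e)\}.
\]
A subset $D\subseteq D_0$ lists the arcs that are still candidates for removal. Define $c_D(e)=\lambda r(e)$ for $e\in D$, and $c_D(e)=w(e)$ otherwise. Let $\mu(D)$ be the maximum flow value under the capacities $c_D$. Note that $c_D\le w$, and that shrinking $D$ can only increase $c_D$.

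For the rest of this subsection, fix $D\subseteq D_0$ with $\mu(D)\le2L$. Fix also a maximum flow $\varphi$ under $c_D$, written as a sum of flows along simple $s$-$t$ paths. For $B\subseteq V$, let
\[
\res(B)=\sum_{e\text{ leaves }B}\big(c_D(e)-\varphi(e)\big)+\sum_{e\text{ enters }B}\varphi(e).
\]
Every term is nonnegative, and a cut $A$ satisfies $\res(A)=c_D(\partial(A))-\mu(D)$. Let
\[
S=\{e\in D\mid\varphi(e)>c_D(e)-\eta\}
\]
be the set of nearly saturated candidates. Each $e\in S$ has $\varphi(e)\ge\lambda/2\ge\eta$.

\begin{definition}
For $e,e'\in S$, write $e\preceq e'$ if $e=e'$, or if $\res(B)\ge\eta$ for every set $B\subseteq V$ that contains the tail of $e'$ and does not contain the head of $e$.
\end{definition}

This relation can be tested by one minimum cut computation in the residual network of $\varphi$.

\begin{lemma}
\label{lem:transitive}
The relation $\preceq$ is transitive.
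\end{lemma}

\begin{proof}
Let $e\preceq e'\preceq e''$, where we may assume that the three arcs are distinct. Let $B$ contain the tail of $e''$ but not the head of $e$. If the head of $e'$ is not in $B$, then $\res(B)\ge\eta$ because $e'\preceq e''$. If the tail of $e'$ is in $B$, then $\res(B)\ge\eta$ because $e\preceq e'$. In the remaining case $e'$ enters $B$, and $\res(B)\ge\varphi(e')\ge\eta$.
\end{proof}

\begin{lemma}
\label{lem:chains}
In polynomial time, we can partition $S$ into fewer than $M$ chains, that is, sets of pairwise comparable arcs.
\end{lemma}

\begin{proof}
Suppose that $S$ contains $M$ pairwise incomparable arcs, and let $e,e'$ be two of them. Since $e\not\preceq e'$, there is a set $B$ with $\res(B)<\eta$ that contains the tail of $e'$ but not the head of $e$. Every flow path that uses $e$ before $e'$ enters $B$, so these paths carry less than $\eta$ in total. By symmetry, the paths that use both $e$ and $e'$ carry less than $2\eta$. Inclusion--exclusion over the $M$ arcs now gives
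\[
\mu(D)\ \ge\ M\cdot\frac\lambda2-\binom M2\cdot2\eta\ \ge\ \frac{M\lambda}{4}\ >\ 2L,
\]
a contradiction.

Order each class of mutually related arcs linearly. By Lemma~\ref{lem:transitive}, this turns $\preceq$ into a partial order with the same comparable pairs. By Dilworth's theorem~\cite{dilworth}, $S$ can be partitioned into fewer than $M$ chains, and a minimum chain partition can be found by bipartite matching.
\end{proof}

\begin{lemma}
\label{lem:nearmin}
If a cut $A$ has $c_D(\partial(A))<\mu(D)+\eta$, then $\partial(A)\cap D\subseteq S$, and $\partial(A)$ contains at most one arc from each chain.
\end{lemma}

\begin{proof}
We have $\res(A)<\eta$, so every arc of $\partial(A)\cap D$ is in $S$. If $e,e'\in\partial(A)\cap S$ are distinct, then $A$ contains the tail of $e'$ but not the head of $e$, and hence $e\not\preceq e'$.
\end{proof}

\subsection{The Extended Algorithm}

The procedure {\bf Search}$(D)$ returns immediately if $\mu(D)>2L$. Otherwise, it computes the chains $C_1,\ldots,C_p$ of Lemma~\ref{lem:chains}. Then, for every vector $(b_1,\ldots,b_p)$ of nonnegative integers with sum at most $k$, it does the following:

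\begin{enumerate}
\item Obtain $D'$ from $D$ by deleting, for each $i$, the arcs $e\in C_i$ with $r(e)>b_i$.
\item If $\mu(D')\ge\mu(D)+\eta$, call {\bf Search}$(D')$.
\item Otherwise, compute a minimum cut $A$ under $c_{D'}$, and record the set $\partial(A)\cap D'$.
\end{enumerate}

\begin{theorem}
\label{thm:det}
There is a deterministic algorithm that, given an instance of \FI{} and $0<\eps\le1$, outputs a feasible set $F$ with $\val(F)\le(1+\eps)\,\OPT$ in time $2^{O(k^3\eps^{-2}\log(2/\eps))}m^{O(1)}$.
\end{theorem}

\begin{proof}
Let $E^+$ be the set of arcs of positive capacity. We have $\OPT=0$ if and only if $\rho(E^+)\le k$, and in this case we output $F_{E^+}$. Otherwise, we call {\bf Search}$(D_0)$ for each value $L=2^iw(e)$, where $e\in E^+$ and $0\le i\le\lceil\log_2m\rceil$. We output a recorded set that minimizes $\val$.

We first show that every recorded set $F=\partial(A)\cap D'$ is feasible. In Step~3 we have
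\[
c_D(\partial(A))\le c_{D'}(\partial(A))=\mu(D')<\mu(D)+\eta.
\]
By Lemma~\ref{lem:nearmin}, $F$ consists of at most one arc from each chain $C_i$. By Step~1, that arc costs at most $b_i$. Hence $r(F)\le k$. Moreover, $c_{D'}$ equals $w$ on $\partial(A)\setminus F$, so $\val(F)\le\mu(D')$.

Next, let $(A^*,F^*)$ be a solution whose remainder $Z$ has weight $\OPT$. The heaviest arc $e$ of $Z$ satisfies $w(e)\le\OPT\le m\,w(e)$, so one of the values we try satisfies $\OPT\le L\le2\,\OPT$. Fix this value, and call $D$ \emph{good} if $F^*\cap D_0\subseteq D$. If $D$ is good, then $c_D(e)\le\lambda r(e)$ for every $e\in F^*$, and therefore
\[
\mu(D)\ \le\ c_D(\partial(A^*))\ \le\ \OPT+\lambda k\ =\ \OPT+\frac{\eps L}2\ \le\ (1+\eps)\,\OPT\ \le\ 2L.
\]
The set $D_0$ is good, and a call on a good set does not return immediately. In such a call, the vector $b_i=r(F^*\cap C_i)$ deletes no arc of $F^*$, so it yields a good set $D'$. Following these vectors, we eventually reach Step~3 with a good set $D'$. The set recorded there has $\val(F)\le\mu(D')\le(1+\eps)\OPT$.

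Finally, we bound the running time. Each recursive call increases $\mu$ by at least $\eta$, so the depth of the recursion is at most $2L/\eta+1=O(k^2/\eps^2)$. Each call tries at most $\binom{M+k}{k}\le(18e/\eps)^k$ vectors, and spends polynomial time on each.
\end{proof}

\subsection{Applications}

Theorems~\ref{thm:main} and~\ref{thm:det} hold for undirected networks as well. Replace each edge with two opposite arcs of the same capacity and cost. A cut contains at most one of the two, so $\OPT$ is unchanged by Observation~\ref{obs:remainder}, and a feasible arc set yields a feasible edge set that is at least as good. Capacities and removal costs on vertices other than $s$ and $t$ are handled by the usual vertex splitting. By Menger's theorem, the remainders for unit costs are, up to supersets, exactly the sets whose removal leaves at most $k$ edge-disjoint $s$-$t$ paths. Thus both schemes also apply to single-pair {\sc Route Cut}.

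We now turn to colors. As in~\cite[Observation~4.1]{ek}, connectivity is used through a single fact: a color that appears on both sides of a separator must appear on the separator. This lets us treat a color as a hyperedge, which we encode with Lawler's gadget~\cite{lawler}.

\begin{theorem}
\label{thm:colored}
\CCC{} can be $(1+\eps)$-approximated within the time bounds, and with the success probabilities, of Theorems~\ref{thm:main} and~\ref{thm:det}.
\end{theorem}

\begin{proof}
Let $w$ denote the edge weights, and let $\Omega=(1+\eps)\,w(E(G))+1$. Replace each edge $e$ with two opposite unremovable arcs of capacity $w(e)$. For each color $c$ that occurs, let $V_c$ be the set of endpoints of the edges carrying $c$. Add two nodes $c^-,c^+$, and an arc $c^-c^+$ of capacity $\Omega$ and removal cost $1$. For each $v\in V_c$, add unremovable arcs $vc^-$ and $c^+v$ of capacity $\Omega$.

Let $A$ be a cut of $G$ with at most $k$ colors. Extend it to a cut of the network by adding $c^-$ if $V_c\cap A\ne\emptyset$, and adding $c^+$ if $V_c\subseteq A$. The only new arcs leaving this cut are the arcs $c^-c^+$ for which $V_c$ has vertices on both sides. Since $c$ is connected, it then appears on an edge of the cut $A$. Hence there are at most $k$ such arcs, and $\OPT$ is at most the weight of $A$.

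Conversely, let $F$ be feasible with $\val(F)<\Omega$. Let $A'$ be a minimum cut of the network without $F$, and let $A=A'\cap V(G)$. The weight of $A$ is at most $\val(F)$. Suppose that a color $c$ appears on an edge $uv$ with $u\in A$ and $v\notin A$. The path $(u,c^-,c^+,v)$ leaves $A'$ by an arc of capacity $\Omega$. This arc must belong to $F$, so it is $c^-c^+$. Therefore $A$ has at most $k$ colors.

If $G$ has a cut with at most $k$ colors, then $(1+\eps)\OPT<\Omega$, and the theorem follows.
\end{proof}

Our last application is geometric. Let $\Pi$ be a simple polygon, and let $s,t$ be two distinct points on its boundary. An \emph{obstacle} is a connected polygonal subset of $\Pi$ that is open relative to $\Pi$. Obstacles may overlap one another.

\begin{corollary}
\label{cor:geo}
The length of a shortest $s$-$t$ path in $\Pi$ that meets at most $k$ obstacles can be $(1+\eps)$-approximated, for $0<\eps\le1$, in randomized time $(O(1/\eps))^kN^{O(1)}$ and in deterministic time $2^{O(k^3\eps^{-2}\log(2/\eps))}N^{O(1)}$, where $N$ is the input size.
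\end{corollary}

\begin{proof}
Let $U$ consist of $s$, $t$, and the vertices of the arrangement formed by the boundaries of $\Pi$ and of the obstacles. Draw every segment in $\Pi$ that joins two points of $U$, and let $H$ be the resulting plane graph. It has polynomial size, and its outer face is bounded by the boundary of $\Pi$. For any set of removed obstacles, the free space is a closed polygonal set. A shortest path in it bends only at points of $U$, and so is a path in $H$.

Color each edge of $H$ with the obstacles that contain its interior, and weight it by its length, rounded up to a rational within a factor of $1+\eps/3$. Since the obstacles are relatively open, a path in $H$ meets an obstacle if and only if one of its edges has that color.

Split the outer face at $s$ and $t$ into two faces $s^*$ and $t^*$, and let $H^*$ be the dual graph, with the same weights and colors. The $s$-$t$ paths of $H$ correspond to the minimal $s^*$-$t^*$ cuts of $H^*$, and the edge set of every cut contains that of a minimal one.

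Any two faces inside an obstacle can be joined by a curve in the obstacle that avoids the vertices of $H$. Also, every edge in the obstacle borders such a face. Hence every color is connected in $H^*$, and we can apply Theorem~\ref{thm:colored} with $\eps/3$ in place of $\eps$.
\end{proof}

\end{document}
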